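# A short proof of Fischer's bounded Littlewood identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fischer's bounded Littlewood identity related to alternating sign matrices, with all of its parameters. We show that it is a specialization of a parameter-free identity in two independent sets of variables. That identity follows by induction on the bound, using one Laplace expansion. Only elementary properties of determinants are needed.

## 1. Introduction

### The theorem

For a function $F$ of $X_1,\dots,X_n$, write

$$
\operatorname{ASym}F=\sum_{\sigma\in \mathfrak S_n}\operatorname{sgn}(\sigma)\,F(X_{\sigma(1)},\dots,X_{\sigma(n)}).
$$

Products over $i$, over $i<j$ and over $i\le j$ have their indices in $\{1,\dots,n\}$. Let $Q$ and $r$ be indeterminates.

**Theorem 1** (Fischer [5, Theorem 1.1]). *For all integers $n\ge1$ and $m\ge0$,*

$$
\begin{aligned}
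&\operatorname{ASym}\Bigg[\prod_{i<j}\big(Q+(Q+r)X_i+X_j+X_iX_j\big)
\sum_{0\le k_1<\dots<k_n\le m}\ \prod_{i}\left(\frac{X_i(1+X_i)}{Q+X_i}\right)^{k_i}\Bigg]\\
&\qquad=\frac{\det_{1\le i,j\le n}\big(a_{j,m,n}(Q,r;X_i)\big)}{\prod_{i\le j}(Q-X_iX_j)},
\end{aligned}
\tag{1}
$$

*where*

$$
\begin{aligned}
a_{j,m,n}(Q,r;X)={}&(1+QX^{-1})X^j(1+X)^{j-1}(Q+rX+QX)^{n-j}\\
&-X^{2n}Q^{-n}\left(\frac{(1+X)X}{Q+X}\right)^{m}(1+X)(QX^{-1})^j\\
&\qquad\times(1+QX^{-1})^{j-1}(Q+rQX^{-1}+Q^2X^{-1})^{n-j}.
\end{aligned}
$$

In [5], both sides are divided by $\prod_{i<j}(X_j-X_i)$.

### Previous work

The case $Q=1$, $r=0$ is equivalent to Macdonald's bounded Littlewood identity for Schur polynomials [12], of which Bressoud [2] gave an elementary proof. Special cases of the limit $m\to\infty$ were used by Fischer [3, 4] and Höngesberg [11] to enumerate alternating sign triangles and trapezoids.

To my knowledge, the only previous proof of Theorem 1 is the original one [5, Section 2]. It follows Bressoud's method, and its author calls it "still elementary, but admittedly very complicated". It has three stages.

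1. The unbounded identity is proved by induction on $n$. This needs an auxiliary identity, which is proved by multivariate interpolation.
2. In a second induction on $n$, determinants are expanded as sums over permutations and subsets. These are resummed using geometric series, the Vandermonde determinant and the auxiliary identity.
3. A leftover determinant is shown to vanish by a divisibility and degree argument.

The later Littlewood identities of Fischer and Höngesberg [8], Fischer and Gangl [6], and Gavrilova and Korotkikh [10] concern unbounded sums.

### What is new

We replace all three stages by a direct proof of a more general statement. Let $u_1,\dots,u_n,v_1,\dots,v_n$ be independent indeterminates, and let $\operatorname{ASym}$ act by permuting the pairs $(u_i,v_i)$.

**Theorem 2.** *Put $y_i=u_i/v_i$. For all integers $n\ge0$ and $m\ge-1$,*

$$
\operatorname{ASym}\Bigg[\prod_{i\le j}(v_j-u_i)\sum_{0\le k_1<\dots<k_n\le m}\ \prod_i\frac{y_i^{k_i}}{v_i}\Bigg]
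=\det_{1\le i,j\le n}\big(u_i^{j-1}-y_i^{m+1}v_i^{j-1}\big).
\tag{2}
$$

*For $n=0$, both sides are $1$ by the usual conventions.*

Section 2 proves Theorem 2, and Section 3 obtains Theorem 1 from it by a substitution. These two sections are the whole proof, and they use no cited result. As far as I know, both Theorem 2 and the reduction of Theorem 1 to it are new.

Two ideas are borrowed. First, the case $m=n-1$ of (2) is equivalent to a lemma of Aigner, Fischer, Konvalinka, Nadeau and Tewari [1, Lemma 3.1]. Our use of the polynomial $\prod_l(t-u_l)$ to combine columns adapts the proofs of that lemma in [1] and [7]; the same device appears in [9]. Second, a factorization equivalent to (7) below occurs in the course of Fischer's proof. The new point in our substitution is that it also turns the summation weight $X(1+X)/(Q+X)$ into the ratio $u/v$.

## 2. Proof of Theorem 2

Denote the left side of (2) by $S_m$ and the right side by $D_m$. A superscript $(i)$ denotes the same expression formed from the $n-1$ pairs other than $(u_i,v_i)$, in their natural order.

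We use induction on $m$, for all $n$ at once. The case $n=0$ is trivial, so let $n\ge1$. For $m=-1$ the sum in (2) is empty and the first column of the determinant is zero, so $S_{-1}=D_{-1}=0$.

Now let $m\ge0$, and put

$$
p(t)=t^{-1}\prod_{l=1}^n(t-u_l).
$$

**The left side.** The difference $S_m-S_{m-1}$ consists of the terms with $k_n=m$. Inside the bracket in (2), these terms add up to $y_n^m\,p(v_n)$ times the bracket for the first $n-1$ pairs with bound $m-1$. Note that $p$ is symmetric in $u_1,\dots,u_n$. Grouping the permutations $\sigma$ by the value $i=\sigma(n)$ therefore gives

$$
S_m-S_{m-1}=\sum_{i=1}^n(-1)^{n-i}\,y_i^m\,p(v_i)\,S_{m-1}^{(i)}.
\tag{3}
$$

**The right side.** For a Laurent polynomial $f(t)$, let $[f]$ be the column vector with entries

$$
[f]_i=f(u_i)-y_i^m f(v_i)\qquad(1\le i\le n).
$$

It depends linearly on $f$. Since $u_i=y_iv_i$, we have $u_i\,[t^{j-2}]_i=u_i^{j-1}-y_i^{m+1}v_i^{j-1}$. Thus

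$$
D_{m-1}=\det\big([1],[t],\dots,[t^{n-1}]\big),\qquad
D_m=u_1\cdots u_n\,\det\big([t^{-1}],[1],\dots,[t^{n-2}]\big).
$$

We evaluate

$$
E=\det\big([1],[t],\dots,[t^{n-2}],[p]\big)
$$

in two ways. (For $n=1$ the only column is $[p]$.)

Up to a linear combination of $1,t,\dots,t^{n-2}$, which does not affect $E$, the function $p(t)$ equals $t^{n-1}+(-1)^nu_1\cdots u_n\,t^{-1}$. Moving the column $[t^{-1}]$ from last place to first contributes the sign $(-1)^{n-1}$. Hence

$$
E=D_{m-1}-D_m.
$$

On the other hand, $p(u_i)=0$, so $[p]_i=-y_i^m\,p(v_i)$. Deleting row $i$ and the last column of $E$ leaves $D_{m-1}^{(i)}$. Expanding $E$ along its last column therefore gives

$$
D_m-D_{m-1}=\sum_{i=1}^n(-1)^{n-i}\,y_i^m\,p(v_i)\,D_{m-1}^{(i)}.
\tag{4}
$$

By induction, $S_{m-1}=D_{m-1}$ and $S_{m-1}^{(i)}=D_{m-1}^{(i)}$ for every $i$. Comparing (3) and (4) gives $S_m=D_m$. ∎

## 3. Proof of Theorem 1

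Put

$$
w=Q+r,\qquad K_{ij}=Q+wX_i+X_j+X_iX_j,\qquad d_i=K_{ii}.
$$

In (2), substitute

$$
u_i=\frac{X_i(1+X_i)}{d_i},\qquad v_i=\frac{Q+X_i}{d_i}.
\tag{5}
$$

Permuting the $X_i$ then permutes the pairs $(u_i,v_i)$, so the two meanings of $\operatorname{ASym}$ agree. We have

$$
y_i=\frac{X_i(1+X_i)}{Q+X_i},\qquad
1-u_i=\frac{Q+wX_i}{d_i},\qquad
1-v_i=\frac{X_i(w+X_i)}{d_i}.
\tag{6}
$$

**The left side.** Observe that

$$
(Q+X_j)(Q+wX_i)=QK_{ij}+rX_iX_j,\qquad (1+X_i)(w+X_j)=K_{ij}+r.
$$

By (5) and (6), it follows that

$$
v_j-u_i=v_j(1-u_i)-u_i(1-v_j)=\frac{(Q-X_iX_j)\,K_{ij}}{d_id_j}.
\tag{7}
$$

Multiply (7) over all $i\le j$, using $K_{ii}=d_i$ and $\prod_{i\le j}d_id_j=\prod_i d_i^{\,n+1}$. Symmetric factors can be taken out of $\operatorname{ASym}$. Writing $L$ for the left side of (1), we get

$$
S_m=\frac{\prod_{i\le j}(Q-X_iX_j)}{\prod_i v_id_i^{\,n}}\;L.
\tag{8}
$$

**The right side.** Since $Q+rQX^{-1}+Q^2X^{-1}=QX^{-1}(w+X)$, collecting powers of $Q$ and $X$ in the definition of $a_{j,m,n}$ gives

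$$
\begin{aligned}
a_{j,m,n}(Q,r;X_i)={}&(Q+X_i)\,\big(X_i(1+X_i)\big)^{j-1}(Q+wX_i)^{n-j}\\
&-y_i^m\,X_i(1+X_i)\,(Q+X_i)^{j-1}\big(X_i(w+X_i)\big)^{n-j}.
\end{aligned}
$$

By (5) and (6), this equals

$$
v_id_i^{\,n}\Big(u_i^{j-1}(1-u_i)^{n-j}-y_i^{m+1}\,v_i^{j-1}(1-v_i)^{n-j}\Big).
$$

The polynomial $t^{j-1}(1-t)^{n-j}$ is $t^{j-1}$ plus a linear combination of $t^j,\dots,t^{n-1}$. So, after the row factors $v_id_i^{\,n}$ are removed, the matrix $\big(a_{j,m,n}(Q,r;X_i)\big)$ is the matrix in (2) multiplied on the right by a unitriangular matrix. Therefore

$$
\det_{1\le i,j\le n}\big(a_{j,m,n}(Q,r;X_i)\big)=D_m\prod_i v_id_i^{\,n}.
\tag{9}
$$

Since $S_m=D_m$, equations (8) and (9) give (1). ∎

## 4. Remarks

Nothing in this section is needed for the proof.

**The unbounded identity.** This identity is an input to the proof in [5]. Here it is a corollary. Work with formal power series in the $X_i$ over $\mathbb Q(Q,r)$. As $m\to\infty$ we have $y_i^{m+1}\to0$, so $D_m$ tends to the Vandermonde determinant $\prod_{i<j}(u_j-u_i)$. By (5) and (6),

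$$
u_j-u_i=u_j(1-u_i)-u_i(1-u_j)=\frac{(X_j-X_i)\big(Q(1+X_i)(1+X_j)+rX_iX_j\big)}{d_id_j}.
$$

Hence (8) gives

$$
\lim_{m\to\infty}\frac{L}{\prod_{i<j}(X_j-X_i)}
=\prod_i\frac{Q+X_i}{Q-X_i^2}\ \prod_{i<j}\frac{Q(1+X_i)(1+X_j)+rX_iX_j}{Q-X_iX_j}.
$$

**The case $m=n-1$.** The sum in (2) then has the single term $k_i=i-1$. Put $Y_i=1/v_i$ and $Z_i=1/u_i$, divide both sides by $\prod_iu_i^n$, and reverse the order of the columns. After cancelling the sign $(-1)^{n(n+1)/2}$, we obtain

$$
\operatorname{ASym}\prod_{i\le j}(Y_j-Z_i)=\det_{1\le i,j\le n}\big(Y_i^j-Z_i^j\big).
$$

This is the lemma of [1], in the form stated in [7]. That lemma and Fischer's bounded identity are thus both special cases of (2).

**Where the substitution comes from.** Let $g(X)=X(1+X)/(Q+wX)$. Fischer's proof uses the fact that $g(Q/X_j)-g(X_i)$ equals $(Q-X_iX_j)K_{ij}$, up to factors that each depend on one variable. This property survives when $g$ is composed with a Möbius transformation. The substitution (5) is the choice $u=g/(1+g)$ and $v(X)=u(Q/X)$. For this choice $u$ and $v$ have the same denominator, and their ratio is the weight $X(1+X)/(Q+X)$.
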